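\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\title{One-cocycle invariants for closed braids\\ via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Fiedler's one-cocycle polynomials are 1-cocycles
and that his character invariants are isotopy invariants of closed braids.
Triple crossings are the preimages of a point under a map to a torus, and a
telescoping product shows that their weights depend only on winding numbers of
pairs of strands. Both results then follow from the usual proof of the
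invariance of the mapping degree. We use no singularities of codimension two,
no tetrahedron equation and no moves of trace graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper contains a new proof of the main result of Fiedler's paper
\cite{F18}, which goes back to his preprint \cite{F06}.

Isotopy classes of closed braids in the solid torus are conjugacy classes of
braids, and one would like to have invariants for them which are quick to
calculate. Fiedler obtains such invariants from loops $S$ in the space $M_n$ of
closed $n$-braids which are knots. Each Reidemeister III move $p$ in $S$ has a
sign and an integer weight $W(p)$, given by a Gauss diagram formula. The sum of
$sign(p)\,x^{W(p)}$ over the moves of one type is a {\em one-cocycle
polynomial}. If $S$ is a multiple of the rotation of the solid torus around its
core, then the crossings can be named after the circles which they trace out.
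This refines the sum to {\em character invariants}.

{\em We prove the following (Theorems 1 and 2, which contain Theorems 4, 5, 6
and 7 of \cite{F18}). Suppose that the Gauss diagram formula respects the slide
moves and the exchange moves and has no forbidden sub-configuration. Then the
one-cocycle polynomial depends only on the homology class of $S$, and the
character invariants are isotopy invariants. Moreover, the invariants can be
calculated in polynomial time, and an irreducible braid for which one of them
is non-zero is pseudo-Anosov (Propositions 2 and 3).}\vspace{0.3cm}

The proof in \cite{F18} rests on the classification of the codimension two
singularities of diagrams and of their unfoldings, due to Fiedler and Kurlin
\cite{FK1}. The cochain is checked on the meridian of each of these strata,
with 24 cases for the co-orientation. A further argument excludes Morse
modifications of the trace graph. Later constructions of combinatorial
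1-cocycles, such as \cite{F20} and \cite{Z}, follow the same scheme, and we
know of no other proof of Fiedler's theorems.

Our approach is the following. We record the direction of the vector which
joins two strands. A triple crossing means that two such vectors point upwards,
so triple crossings are the zeros of a map $\Phi$ to a torus. If a loop bounds
a surface, then arcs in a level set of $\Phi$ join its triple crossings in
pairs of opposite signs. It remains to compare the weights at the two ends of
an arc. We do this without looking at the diagrams in between, which may be
arbitrarily degenerate, because the weight has a closed formula in terms of
winding numbers (Lemma 4). The names of crossings are residues of the same
winding numbers. Hence one argument gives all four theorems, for all $n$, all
types of triple crossings and all markings.

The invariants and the conditions on the formulas are Fiedler's. The
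description of triple crossings by collinear points and of trace circles by
pairs of strands, and the model of a braid in Section 4.2, come from
\cite{FK2}; collinear points are also the basis of \cite{MN}. Replacing a
crossing by $1\pm X$ is the classical device of the Magnus expansion, and it
encodes the sum over sub-diagrams of \cite{GPV}. The argument with arcs is the
one in \cite{Mi}. What we add is Lemma 4 and its use in place of singularity
theory. All definitions are given here in words; see Remark 1 for their
relation to the figures of \cite{F18}.

\section{Basic notions}

\subsection{Closed braids and their angle functions}

Let $V=\R/\Z\times\C$ and $n\geq 3$. Diagrams are taken with respect to the
projection which forgets the imaginary part, and the imaginary part is the
height. An element of $M_n$ is a curve $t\mapsto (t,f(t))$, where
$f:\R/n\Z\to\C$ is smooth and $f(t)\neq f(t+e)$ for $e=1,\dots,n-1$. We call
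$t$ modulo 1 the {\em time}. By Artin's theorem (see \cite{Mo}), two closed
braids are isotopic in $V$ if and only if they are joined by a path in $M_n$.

We measure the {\em angle} of a non-zero vector counterclockwise from the
upward direction, and in half-turns. So it is an element of $\R/2\Z$. Let
\[
\theta_e(t)=\text{the angle of } f(t)-f(t+e),\qquad e=1,\dots,n-1,
\]
and let $w_e$ be the degree of $\theta_e:\R/n\Z\to\R/2\Z$.

The Gauss diagram is drawn on the circle $\R/n\Z$. Its arrows go from the
under-cross (the foot) to the over-cross (the head). The {\em homological
marking} of an arrow is the length of the arc from its head to its foot. A
counterclockwise half-turn of two strands is a positive crossing. These
conventions give:

\begin{observation}
There is an arrow with head $t$ and marking $e$ if and only if
$\theta_e(t)=0$. Its foot is $t+e$ and its writhe is the sign of
$\theta_e'(t)$.
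\end{observation}

For a smooth family of closed braids over a manifold $B$, let $E(B)$ be the
circle bundle of all pairs (braid of the family, point on this braid). Each
$\theta_e$ is a smooth map $E(B)\to\R/2\Z$.

\subsection{Triple crossings and their signs}

Fix $a,b\in\{1,\dots,n-1\}$ with $a+b\neq n$. A {\em triple crossing of type
$(a,b)$} is a zero of the map
\[
\Phi:E(B)\to(\R/2\Z)^2,\qquad \Phi=(\theta_b(t),\,\theta_a(t+b)).
\]
Its highest, middle and lowest points are $h=t$, $m=t+b$ and $l=t+a+b$. They
are the {\em vertices} of a triangle in the Gauss diagram, and the three arrows
between them are the {\em sides}. In \cite{F18} the type is written $(a,b)^-$
if $a+b<n$ and $(a,b)^+$ if $a+b>n$.

A triple crossing is {\em ordinary} if its three branches are pairwise
transverse and all other singularities of the diagram are ordinary crossings.
A loop $S=(f_s)$ is {\em generic} if it consists of finitely many Reidemeister
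moves, which are passed transversely. In particular, its triple crossings are
ordinary. On one side of a Reidemeister III move the three arrows have two
intersection points, and on the other side they have one. Fiedler's $sign(p)$
is $+1$ if $S$ passes from two to one, and $-1$ otherwise (see
\cite[Section 2]{F20}).

\begin{lemma}
The zeros $p$ of $\Phi$ on the torus $E(S)$ are non-degenerate. The sign of the
Jacobian of $\Phi$ with respect to $(s,t)$ is $sign(p)$ if $a+b>n$, and it is
$-sign(p)$ if $a+b<n$.
\end{lemma}

{\em Proof.} Let $p$ be at $s=0$. Let $u$ and $v$ be the real parts of
$f_s(t)-f_s(t+b)$ and $f_s(t+b)-f_s(t+a+b)$. The Jacobian of $\Phi$ is a
positive multiple of $J=u_sv_t-u_tv_s$, and transversality means that
$J\neq0$. The three crossings occur at the times $t_1,t_2,t_3$ at which $u$,
$v$ and $u+v$ vanish. Solving the linearized equations gives
\[
(t_1-t_2)(t_2-t_3)(t_3-t_1)=-\frac{(sJ)^3}{(u_tv_t(u_t+v_t))^2}+O(s^4).
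\]
If $a+b<n$, then the cyclic order of the vertices is $h,m,l$, and two of the
arrows intersect exactly when the corresponding factor on the left is positive.
The three factors add up to zero. Hence there is exactly one intersection point
if and only if $sJ<0$. If $a+b>n$, then the cyclic order is reversed, and the
condition becomes $sJ>0$. $\Box$

\subsection{The canonical loop and the names of crossings}

Let $\ell\geq1$. The $\ell$-fold {\em canonical loop} $\ell.rot(\hat\beta)$ of
the closed braid $\hat\beta$ given by $f$ is $f_s=\exp(\pi i s)f$,
$s\in\R/2\ell\Z$. (Negative multiples only reverse the loop.) Invariants are
evaluated on representatives for which this loop is generic. The crossings of
marking $e$ in the loop form the curve $\theta_e(t)+s\equiv0 \pmod 2$ in the
torus $\R/2\ell\Z\times\R/n\Z$. Its components are the {\em trace circles} of
marking $e$. They are oriented so that $s$ increases at positive crossings,
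that is, by decreasing $t$.

\begin{definition}
A {\em naming} of a family over $B$ consists, for each $e$, of an integer
$g_e\geq1$ and a continuous lift $\tilde\theta_e:E(B)\to\R/2g_e\Z$ of
$\theta_e$. The {\em name} of an arrow with head $t$ and marking $e$ is the
pair $(e,\tilde\theta_e(t))$.
\end{definition}

Every family has the {\em trivial naming}, with all $g_e=1$. For this naming a
name is just a marking.

\begin{lemma}
Let $\hat\beta_r$, $r\in[0,1]$, be a path in $M_n$. The family of loops
$\ell.rot(\hat\beta_r)$ over $[0,1]\times\R/2\ell\Z$ has a naming such that,
for each $r$, the names correspond bijectively to the trace circles. The
marking and the homology class of the circle with a given name do not depend on
$r$.
\end{lemma}

{\em Proof.} Lift the angle function $\theta_e$ of $\hat\beta_r$ to a real
function $\theta_e(r,t)$, continuous on $[0,1]\times\R$. It increases by $2w_e$
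when $t$ increases by $n$. So $\tilde\theta_e=\theta_e(r,t)+s$ is well defined
modulo $2g_e$, where $g_e=\gcd(\ell,w_e)$. For fixed $r$, the trace circles are
the images of the graphs $s=2j-\theta_e(r,t)$, $j\in\Z$. The two deck
translations of the torus change $j$ by $\ell$ and by $w_e$. Hence two graphs
give the same circle exactly when their values of $j$ agree modulo $g_e$. Each
graph closes up when $t$ has increased by $n\ell/g_e$, and meanwhile $s$ has
decreased by $2\ell w_e/g_e$. These numbers do not depend on $r$. $\Box$

\section{One-cocycle polynomials}

We work with an arbitrary naming, so that Section 4 will need no new argument.
For the present section alone the trivial naming is enough.

\subsection{Configurations and weights}

Fix a type $(a,b)$ and names for the three sides. A {\em configuration} is an
abstract Gauss diagram without writhes which consists of this triangle and of
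finitely many further named arrows. Let $I=\sum\epsilon(A)A$ be a finite
integer combination of configurations.

\begin{definition}
The {\em weight} of an ordinary triple crossing $p$ with the fixed type and
names is
\[
W_I(p)=\sum_D\epsilon(D)\prod_{q\in D}w(q).
\]
Here $D$ runs through all sets of ordinary crossings of the diagram, $w(q)$ is
the writhe, and $\epsilon(D)$ is the coefficient of the configuration formed by
$D$ and the triangle. For a generic loop $S$ we set
\[
\Gamma_I(S)=\sum_p sign(p)\,x^{W_I(p)}\in\Z[x,x^{-1}],
\]
where $p$ runs through the triple crossings in $S$ with the fixed type and
names.
\end{definition}

We call a configuration {\em braid-like} if it can be drawn on $\R/n\Z$ so that
each arrow of marking $e$, including the sides, goes from some $t+e$ to $t$. By
Observation 1, only these contribute to weights.

\begin{definition}
$I$ is {\em admissible} if the following hold for braid-like configurations and
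for moves between them. Arrows keep their names under the moves.
\begin{itemize}
\item {\em Slide moves.} The coefficient is unchanged if an end of an arrow
passes over a neighbouring end of another arrow, or over a neighbouring vertex
of the triangle.
\item {\em Exchange moves.} Let an arrow have the name of a side, and let its
head and foot lie immediately before the head and foot of that side. The
coefficient changes its sign if the arrow is moved to lie immediately after
them.
\item {\em Forbidden sub-configurations.} The coefficient is zero if two arrows
outside the triangle have the same name, neighbouring heads and neighbouring
feet.
\end{itemize}
\end{definition}

For the trivial naming these are the hypotheses of \cite[Theorem 4]{F18}. There
a move is disregarded if it creates an oriented loop whose homology class is
impossible for a closed braid. This never happens for our moves, because the
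loops in a braid-like configuration run forward in time, as in a true Gauss
diagram.

\subsection{The weight depends only on winding numbers}

Let $I$ be admissible and put the vertices at $0$, $b$ and $a+b$. The integers
cut $\R/n\Z$ into the {\em strands} $[j,j+1]$. A {\em letter} is an ordered
pair of different strands, for the head and the foot of an arrow, together with
a name for this arrow. If we place the letters of a word $u$ at increasing
times in $(0,1)$, then we get a braid-like configuration. Let $\epsilon(u)$ be
its coefficient in $I$.

A {\em pair} will mean an unordered pair of strands. We call it a {\em side} if
both strands begin at vertices. For a letter $X$ or a pair $P$, we write $X'$
or $P'$ for the result of replacing each strand by the preceding one. Let $R$
be the ring generated by the letters, with the relations
\[
X^2=0,\qquad XY=YX\quad\text{if $X$ and $Y$ lie on different pairs}.
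\]
Notice that $(1+X)^{-1}=1-X$ in $R$.

\begin{lemma}
The coefficient $\epsilon$ extends to a linear function on $R$. For all
$u\in R$,
\begin{align}
\epsilon\big((1-X)\,u\,(1+X')\big)&=\epsilon(u)
 &&\text{if $X$ does not lie on a side},\label{slide}\\
\epsilon\big((1+X)\,u\,(1+X')\big)&=\epsilon(u)
 &&\text{if $X$ is the letter of a side},\label{exch}
\end{align}
where the letter of a side has its head, its foot and its name.
\end{lemma}

{\em Proof.} Two equal consecutive letters form a forbidden sub-configuration.
Transposing consecutive letters on different pairs is a slide move if the pairs
have a common strand, and it does not change the configuration otherwise. This
proves the first claim.

The words $Xu$ and $uX'$ differ by pushing an arrow through the time $0$. In
case (\ref{slide}) at most one of its ends passes over a vertex, so
$\epsilon(uX')=\epsilon(Xu)$. In case (\ref{exch}) this is an exchange move, so
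$\epsilon(uX')=-\epsilon(Xu)$. In both cases
$\epsilon(XuX')=\pm\epsilon(XXu)=0$. Now expand the products. $\Box$

\begin{lemma}
Let $f^r$, $r\in[0,1]$, be a continuous path of closed braids with a naming.
Suppose that $f^r(0)-f^r(b)$ and $f^r(b)-f^r(a+b)$ lie in the open upper
half-plane for all $r$, and that $0,b,a+b$ form an ordinary triple crossing
$p_r$ for $r=0,1$. Then the sides of $p_0$ and $p_1$ have the same names. If
these are the fixed names, then $W_I(p_0)=W_I(p_1)$.
\end{lemma}

{\em Proof.} We may assume that for $r=0,1$ no ordinary crossing has time $0$,
because such a crossing can be moved slightly without changing the Gauss
diagram.

For each pair $P$, with strands beginning at $j_1$ and $j_2$, choose a
continuous real lift $\theta_P(r,\tau)$, $(r,\tau)\in[0,1]^2$, of the angle of
$f^r(j_1+\tau)-f^r(j_2+\tau)$. The crossings on $P$ occur where $\theta_P$ is
an integer $k$. The parity of $k$ tells which strand is the upper one, and the
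functions $\tilde\theta_e$ which give the names differ from $\theta_P$ by
constants. Hence the letter of such a crossing depends only on $P$ and $k$. We
denote it by $X_{P,k}$.

The difference $\delta_P=\theta_P(r,0)-\theta_{P'}(r,1)$ is an integer, so it
does not depend on $r$, and $X_{P,k}'=X_{P',k-\delta_P}$. If $P$ is a side,
then $\theta_P(r,0)$ never lies in $\frac12+\Z$, because the two given vectors
and their sum are never horizontal. Hence the integer $k_P=\theta_P(r,0)$ is
the same for $r=0$ and $r=1$. In particular the sides have the same names.

Now let $r=0$ or $r=1$. By definition,
$W_I(p_r)=\epsilon\big(\prod_q(1+w(q)X_q)\big)$, where the product is over the
ordinary crossings in the order of time and $X_q$ is the letter of $q$. We sort
the factors by pairs. Define units $G_P(k)\in R$, $k\in\Z$, by
\[
G_P(0)=1,\qquad G_P(k)=G_P(k-1)\,(1+X_{P,k}).
\]
When $\theta_P$ passes an integer at a crossing $q$, the element
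$G_P(\lfloor\theta_P\rfloor)$ is multiplied on the right by $1+w(q)X_q$, by
Observation 1. So the product telescopes:
\begin{equation}\label{weight}
W_I(p_r)=\epsilon\Big(\prod_P G_P(\lambda_P)^{-1}\,G_P(\mu_P)\Big),
\end{equation}
where $\lambda_P$ and $\mu_P$ are the values of $\lfloor\theta_P\rfloor$ just
after $\tau=0$ and just before $\tau=1$. Only these integers depend on $r$. Let
$u$ be the product in (\ref{weight}), and consider the couple
$(\lambda_P,\ \mu_{P'}+\delta_P)$ for each $P$.

If $P$ is not a side, then the couple is $(k,k)$ for some $k$. Passing from
$(k-1,k-1)$ to $(k,k)$ replaces $u$ by $(1-X)u(1+X')$, where $X=X_{P,k}$.

If $P$ is a side, then the couple is $(k_P,k_P-1)$ or $(k_P-1,k_P)$, according
to the writhe of the side. Passing from the first to the second replaces $u$ by
$(1+X)u(1+X')$, where $X=X_{P,k_P}$ is the letter of the side.

By Lemma 3, neither change affects $\epsilon(u)$. Finitely many of these
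changes and their inverses lead from the integers for $r=0$ to those for $r=1$.
$\Box$

\subsection{The cocycle property}

We use the following standard fact \cite[\S\S 2 and 5]{Mi}. Let $\Phi$ be a
smooth map from a compact oriented 3-manifold $E$ to an oriented surface.
Almost every $y$ is a regular value both of $\Phi$ and of $\Phi|_{\partial E}$.
Then $\Phi^{-1}(y)$ is a finite union of circles and arcs, its points in
$\partial E$ are the ends of the arcs, and the Jacobian of
$\Phi|_{\partial E}$ has opposite signs at the two ends of each arc.

\begin{proposition}
Consider a family of closed braids with a naming over a compact oriented
surface $B$, such that the boundary loops are generic. Then
$\Gamma_I(\partial B)=0$ for every admissible $I$.
\end{proposition}

{\em Proof.} Let $E=E(B)$. By Lemma 1, $0$ is a regular value of
$\Phi|_{\partial E}$. So there is a disc $U\subset(-\frac12,\frac12)^2$ around
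$0$ whose preimage in $\partial E$ consists of disjoint discs, one around each
triple crossing, each mapped diffeomorphically onto $U$. Choose a regular value
$y\in U$, and prolong the arcs of $\Phi^{-1}(y)$ inside these discs up to the
triple crossings. The prolonged arcs join the triple crossings of type $(a,b)$
in pairs, and by Lemma 1 the two ends of an arc have opposite signs.

An arc is a path of closed braids with a marked point, which we take as $t=0$.
Since $\Phi$ stays in $U$ along the arc, Lemma 4 applies. Thus the two ends
have the same names and, if they are counted, the same weight. Their
contributions cancel. $\Box$

\begin{theorem}
Let $I$ be admissible for the trivial naming. Then $\Gamma_I$ is a 1-cocycle on
$M_n$: its value on a generic loop depends only on the homology class of the
loop. In particular, $\Gamma_I(rot(\hat\beta))$ is an isotopy invariant of
$\hat\beta$.
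\end{theorem}

{\em Proof.} Homologous loops cobound a compact oriented surface which is
mapped smoothly to $M_n$, and we apply Proposition 1. An isotopy of $\hat\beta$
gives a homotopy of $rot(\hat\beta)$. $\Box$

Theorem 4 of \cite{F18} is the case of the type $(2n/3,2n/3)$ and the markings
$n/3$, $2n/3$. Theorem 5 of \cite{F18} is the case of Example 2 below. For
$I=0$ we get the cocycles of Gauss degree 0. On $rot(\hat\beta)$ their value
is, up to the sign in Lemma 1, the degree $w_a-w_b$ of $\Phi$.

\subsection{Examples}

\begin{example}\rm
Let $n=3\nu$ and take the type $(2\nu,2\nu)$, so that $h=0$, $l=\nu$ and
$m=2\nu$. An arrow of marking $\nu$ or $2\nu$ joins two points $t$ and $t+\nu$.
We write $1$ or $2$ for it, respectively. Reading the arrows with $t$ in
$(0,\nu)$, $(\nu,2\nu)$ and $(2\nu,3\nu)$ gives three words, which we call the
$l$-word, the $m$-word and the $h$-word. A slide move displaces only one end,
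so it changes none of these words. An exchange move carries a $1$ across $t=0$,
or a $2$ across $t=\nu$ or $t=2\nu$.

Let $[u;v]$ be the sum of all braid-like configurations with $l$-word $u$,
$h$-word $v$ and empty $m$-word. Put
\[
I^{2j}_l=[(21)^j;\emptyset],\qquad I^{2j}_h=[\emptyset;(12)^j],\qquad
I^{2j+1}_l=[1(21)^j;\emptyset]-[(21)^j;1].
\]
No word has two equal consecutive letters. The only possible exchange move is
the one of the ``wandering'' arrow $1$ between the two terms of $I^{2j+1}_l$.
So these combinations are admissible. They stay admissible if each letter is
given a name, the same in both terms.
\end{example}

\begin{example}\rm
Let $n>3$ and take the type $(n-2,1)$, with vertices $0$, $1$ and $n-1$.
Consider a single arrow of marking $1$ with head $t$. Give the coefficient $-1$
to the configuration with $t\in(-1,0)$, and $+1$ to the three configurations
with $t\in(0,n-1)$. There are slide moves at $t=1$ and $t=n-2$, and an exchange
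move at $t=0$. At $t=-1$ the arrow is opposite to the side, so there is no
move. Hence the combination is admissible, also if the arrow is given a fixed
name. Without a name its weight is $w_1-N$, where $N$ is the increment of
$\theta_1$ on $[-1,0]$.
\end{example}

\begin{remark}\rm
In \cite{F18} the moves and the explicit combinations are specified by figures,
which were not available to us. Definition 3 and Examples 1 and 2 are
reconstructed from the text and the proofs there. Our theorems hold for all
admissible combinations, so they do not depend on the identification of these
particular ones. As a check, we compare some values.

For $n=3$, let $N_l$ and $N_h$ be the increments of $\theta_1$ on $[0,1]$ and
$[2,3]$. Formula (\ref{weight}) gives the weight $(N_l-N_h)/2$ for $I^1_l$. For
even $d$ it gives $\binom{(N_l+d-1)/2}{d}$ for $I^d_l$, and likewise for
$I^d_h$. The braid $\beta_{+++}$ of \cite[Example 3]{F18} is conjugate to
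$\sigma_1^3\sigma_2^{-1}\Delta^2$. Its canonical loop has two positive triple
crossings of type $(2,2)$, with $(N_l,N_h)=(5,1)$ and $(3,1)$, and two negative
ones, with $(1,3)$ and $(1,5)$. So $I^1_l$, $I^2_l$ and $I^4_l$ give
\[
x^2+x-x^{-1}-x^{-2},\qquad x^3+x-2,\qquad x-1,
\]
and $I^2_h$, $I^4_h$ give the negatives of the last two. These are the five
values in \cite{F18}, except that the constant terms are omitted there. For the
cable in \cite[Example 5]{F18} we have $w_1=2$, $w_2=1$ and $N=1$, so our
Example 2 gives the value $x$ found there.
\end{remark}

\section{Character invariants}

\subsection{Invariance}

We now name each crossing in $\ell.rot(\hat\beta)$ after its trace circle. The
{\em character invariants} of $\hat\beta$ are the polynomials
$\Gamma_I(\ell.rot(\hat\beta))$, for all choices of names for the sides and all
admissible $I$.

\begin{theorem}
Let $\hat\beta_0$ and $\hat\beta_1$ be isotopic closed braids which are knots.
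There is a bijection $\sigma$ from the trace circles of $\ell.rot(\hat\beta_0)$
to those of $\ell.rot(\hat\beta_1)$ which preserves markings and homology
classes, such that
\[
\Gamma_I(\ell.rot(\hat\beta_0))=\Gamma_{\sigma(I)}(\ell.rot(\hat\beta_1))
\]
for all types, all names of the sides and all admissible $I$. Here $\sigma$ is
applied to all names, including those of the sides.
\end{theorem}

{\em Proof.} Join the two braids by a path in $M_n$. Lemma 2 gives a naming of
the family over the annulus $[0,1]\times\R/2\ell\Z$. Let $\sigma$ match the
circles with equal names, and apply Proposition 1. $\Box$

The case $I=0$ is Theorem 6 of \cite{F18}. Theorem 7 of \cite{F18} is the case
in which the arrows of an admissible combination receive names which they keep
under the moves, as in Examples 1 and 2.

\subsection{Complexity and periodic braids}

\begin{proposition}
Fix $\ell$ and $d$, and let the configurations in an admissible $I$ have at
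most $d$ arrows outside the triangle. Then $\Gamma_I(\ell.rot(\hat\beta))$ can
be calculated in time polynomial in the word length $c$ of $\beta$.
\end{proposition}

{\em Proof.} We have $n\leq c+1$, because $\hat\beta$ is a knot. Put the $n$
points on a strictly convex and almost horizontal arc. Realize
$\sigma_j^{\pm1}$ by bringing the two points very close together along the arc,
turning their segment by $\pm\pi$ about its midpoint, and moving them apart
again. Three points are collinear only when the line of the turning segment
sweeps over one of the other $n-2$ points. This happens once for each of them,
and transversely. So, after a small perturbation, the loop is generic and has
$2\ell c(n-2)$ triple crossings. Their types are given by the three strands and
their order on the line. Their signs follow, by Lemma 1, from this order and
the direction of the turn.

At each of these moments, every pair of points spans an almost horizontal line.
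The number of half-turns which a pair has made so far is the sum of the
exponents of the generators which have exchanged it. (The current generator
counts if its half-turn is almost complete.) After the rotation which makes the
three points vertical, these sums give the integers nearest to all $\theta_P$
at $\tau=0$ and $\tau=1$. Hence they give the $k_P$, the $\delta_P$ and the
names. If $P$ is not a side, then by the proof of Lemma 4 we may use these
nearest integers as $\lambda_P$ and $\mu_{P'}$. The product in (\ref{weight})
now has $O(c+n^2)$ factors $1\pm X$, and we need only its $O((c+n^2)^d)$ terms
of degree at most $d$. $\Box$

\begin{proposition}
If $\beta$ is irreducible and one of the invariants of Theorem 1 or Theorem 2
is non-zero on $\hat\beta$, then $\beta$ is pseudo-Anosov.
\end{proposition}

{\em Proof.} By the Nielsen--Thurston classification \cite{Th}, an irreducible
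braid is periodic or pseudo-Anosov. By Ker\'ekj\'art\'o's theorem (see
\cite{CK}), a periodic braid is conjugate to a braid traced out by a rigid
rotation of the disc. If its closure is a knot, then the $n$ points form one
orbit and stay on a circle. So no three of them are ever collinear, and this
persists under a small perturbation. The canonical loop then has no triple
crossing, and all the invariants vanish. $\Box$

\end{document}
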